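\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\RG}{\mathrm{G}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\PA}{\Pi_{\overline{A}}}
\newcommand{\PL}{\Pi_{\overline{A}}^{\lim}}
\newcommand{\PK}[1]{\Pi_{\overline{A}}^{(#1)}}
\newcommand{\half}[1]{\frac{#1}{2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{algo}[thm]{Algorithm}
\numberwithin{equation}{section}

\begin{document}

\title[From Arthur representations to the unitary dual]
{From Arthur representations to the unitary dual: short proofs}
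\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hazeltine, Jiang, Liu, Lo and Zhang built from Arthur representations a candidate set for the unitary dual of a reductive $p$-adic group. They gave an algorithm generating this set for symplectic and split odd special orthogonal groups and showed, under the local Arthur conjecture, that it is the whole unitary dual for $\RG_2$. In this paper, we give short proofs of both results, with one qualification: two of the moves in the algorithm are used in one direction only. For the undirected algorithm, we prove that the output lies between the candidate set and the unitary dual.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a non-Archimedean local field of characteristic zero, and let $G$ be the group of $F$-points of a connected reductive group. The Langlands classification describes the admissible dual $\Pi(G)$, but it is an open problem to decide which of its members form the unitary dual $\Pi_u(G)$. The conjectures of J. Arthur (\cite{Art89}) supply one part of $\Pi_u(G)$, namely the union $\Pi_A(G)$ of the local Arthur packets. In \cite{HJLLZ}, A. Hazeltine, D. Jiang, B. Liu, C.-H. Lo and Q. Zhang enlarge $\Pi_A(G)$ by unitary induction, complementary series, and ends of complementary series. They obtain a set $\PL(G)$ (Definition \ref{def candidate}) and predict that nothing is missing from it.

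\begin{conj}[{\cite[Conjecture 1.1]{HJLLZ}}]\label{conj main}
If the local Arthur conjecture holds for $G$ and its Levi subgroups, then $\PL(G)=\Pi_u(G)$.
\end{conj}

Our purpose is to give a short proof of their main theorem, \cite[Theorem 1.2]{HJLLZ}, in the following form.

\begin{thm}\label{thm main}\
\begin{enumerate}
\item For $G_n=\Sp_{2n}(F)$ or split $\SO_{2n+1}(F)$, the set $\PL(G_n)$ is generated by Algorithm \ref{algo main} (Theorem \ref{thm classical}).
\item Under the local Arthur conjecture, $\PL(G_2)=\Pi_u(G_2)$ for the exceptional group of type $\RG_2$ (Proposition \ref{prop G2}).
\end{enumerate}
\end{thm}

\subsection{The direction of the moves}\label{sec direction}

Algorithm \ref{algo main} has the same chambers, and the same three moves between chambers, as \cite[Algorithm 8.5]{HJLLZ}. It differs in two ways.

First, it obtains the initial finite list of Arthur representations by direct enumeration. This does not affect the output.

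Second, two of the moves express unitary induction, and we use them only in that direction, as the definition of $\PL$ does. In \cite{HJLLZ} one takes the equivalence relation generated by the moves, which also permits unitary reduction. The two versions agree if the set of complementary series so constructed is stable under unitary reduction. This stability is asserted in \cite[Remark 5.3(1)]{HJLLZ}, where an induction is suggested but not carried out. We neither use nor prove it, and on this point we fall short of the literal statement of \cite[Theorem 1.2(1)]{HJLLZ}. For the undirected version we prove that the output contains $\PL$ and is contained in $\Pi_u$ (Proposition \ref{prop undirected}). Part (2) needs no qualification.

\subsection{Comparison with earlier work}

The algorithm of \cite{HJLLZ} rests on an inductive classification of Arthur representations through operators on extended multi-segments, and it passes from one cuspidal line to several by a preservation theorem (\cite[\S\S6--7]{HJLLZ}). We need neither. We treat all lines together, and the correctness of the algorithm comes down to one property: its answer for a representation does not depend on how that representation is written as an induction (Lemma \ref{lem change}). The outside inputs are ones that \cite{HJLLZ} also uses, chiefly the irreducibility criterion of B. Bo\v{s}njak and A. Stadler (\cite{BS25}) and the theorem of H. Atobe and A. M\'inguez on good parity parts (\cite{AM25}). Two ideas are borrowed from \cite{HJLLZ}. Lemma \ref{lem unique} is their Lemma 8.3, whose longer proof also starts from an extremal segment, and the perturbation in Lemma \ref{lem change} appears in their Remark 8.2.

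For $\RG_2$ we start, as they do, from the classification of G. Mui\'c (\cite{Mu97}). They prove the sharper statement that no limits are needed. For this they follow the edges and vertices of the unitary regions through composition series, with the help of tables of Aubert duals and Arthur parameters. Conjecture \ref{conj main} allows limits, so a closed region can be handled all at once. We find that rays from the origin and one triangle cover the non-tempered part of Mui\'c's list, apart from two kinds of representations whose Arthur parameters can be written down. No composition series or Aubert dual is needed. The argument for the triangle is Mui\'c's.

For $\GL_n$, Conjecture \ref{conj main} follows from the work of M. Tadi\'c (\cite{Tad86}). For $G_n$, there are classifications in corank at most four (\cite{Tad23,LLW26}), in good parity (\cite{AM25}), and in purely bad parity (\cite{Lo26}). Local Arthur packets for $\RG_2$ have recently been constructed by Y. Takanashi (\cite{Tak26}), subject to a twisted weighted fundamental lemma. We keep the local Arthur conjecture as a hypothesis.

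In \S\ref{sec prelim}, we state the results that we quote. In \S\ref{sec candidate}, we recall the candidate set and its formal properties. We prove Theorem \ref{thm main}(1) in \S\ref{sec algorithm} and Theorem \ref{thm main}(2) in \S\ref{sec G2}. The last section does not depend on \S\ref{sec algorithm}.

\section{Notation and Preliminaries}\label{sec prelim}

\subsection{Unitary representations}

We use two parts of the local Arthur conjecture (\cite[\S6]{Art89}): the members of a packet $\Pi_\psi$ are unitary, and $\Pi_\psi$ contains the $L$-packet of
\[
\phi_\psi(w,x)=\psi\big(w,x,\mathrm{diag}(|w|^{1/2},|w|^{-1/2})\big).
\]
In particular, tempered representations lie in $\Pi_A$. For $G_n$ these facts are in \cite{Art13}. For $G_2$ the $L$-packets are those of \cite{GS23}, which are compatible with the Langlands classification.

Induction is normalized. For a parabolic subgroup $P=MN$, a representation $\tau\in\Pi(M)$, and a positive real unramified character $\chi$ of $M$, put $I(\tau,\chi)=\Ind_P^G(\tau\otimes\chi)$.

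\begin{prop}[{\cite[\S3]{Tad93}, \cite{Tad88}}]\label{prop standard}\
\begin{enumerate}
\item If $\tau$ is unitary, so is $\Ind_P^G\tau$.
\item Suppose that $I(\tau,\chi)$ is irreducible and Hermitian for all $\chi$ in a connected set $X$, and unitary for one of them. Then every irreducible subquotient of $I(\tau,\chi)$, $\chi\in\overline{X}$, is unitary.
\item If $\tau$ is Hermitian and $\Ind_P^G\tau$ is irreducible and unitary, then $\tau$ is unitary.
\item The set of $\chi$ for which $I(\tau,\chi)$ has a unitary subquotient is bounded.
\end{enumerate}
\end{prop}

\subsection{General linear groups}

Let $\nu=\lvert\det\rvert$. The letter $\rho$ denotes a unitary supercuspidal representation of a general linear group, and also its parameter. Let $S_a$ be the $a$-dimensional irreducible representation of $\SL_2(\BC)$. The \emph{Speh representation} $u_\rho(a,b)$ is the representation with Arthur parameter $\rho\otimes S_a\otimes S_b$. The Arthur representations of general linear groups are the products of Speh representations. An \emph{essentially Speh representation} $v=u_\rho(a,b)\nu^x$, $x\in\R$, has $L$-parameter
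\begin{equation}\label{eq segment}
\phi_v=\bigoplus_{\rho\nu^t\in\Delta(v)}\rho\nu^t\otimes S_a,\qquad
\Delta(v):=\{\rho\nu^{x-\half{b-1}},\rho\nu^{x-\half{b-3}},\dots,\rho\nu^{x+\half{b-1}}\}.
\end{equation}
Two segments are \emph{linked} if their union is a segment different from both.

\begin{thm}[{\cite{Tad86}, \cite[Theorem 1.1]{Tad14}}]\label{thm GL}\
\begin{enumerate}
\item The irreducible unitary representations of general linear groups are the products of factors $u$ and $u\nu^x\times u\nu^{-x}$, with $u$ Speh and $0<x<\half1$. For $x>\half1$, an irreducible $u\nu^x\times u\nu^{-x}$ is not unitary.
\item The product $u_\rho(a,b)\nu^t\times u_{\rho'}(a',b')$ is reducible if and only if $\rho\cong\rho'$, $t\in\half{a+b+a'+b'}+\Z$, and
\[
\tfrac12\big(|a-a'|+|b-b'|\big)<|t|<\tfrac12(a+b+a'+b').
\]
In particular, if $v,v'$ are essentially Speh with the same $a$, and $\Delta(v),\Delta(v')$ are linked, then $v\times v'$ is reducible.
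\end{enumerate}
\end{thm}

\subsection{Classical groups}

We write $\theta\rtimes\pi$ for induction from $\GL_d(F)\times G_m$ to $G_{d+m}$. The composition factors of $\theta_1\times\dots\times\theta_l\rtimes\pi$ do not change if the $\theta_i$ are permuted or replaced by their contragredients. If this induction is irreducible, so is every induction formed from some of its factors.

For selfdual $\rho$, let $\epsilon_\rho\in\{0,\half1\}$ be such that $\rho\otimes S_{2\epsilon_\rho+1}$ has the same type, orthogonal or symplectic, as the dual group of $G_n$. A summand $\rho\nu^t\otimes S_a$ of a parameter has \emph{good parity} if $\rho$ is selfdual and $t+\half{a-1}\in\epsilon_\rho+\Z$. A representation has good parity if all summands of its $L$-parameter do. By \eqref{eq segment}, either all summands of $\phi_v$ have good parity or none does. The first case occurs exactly when $\rho$ is selfdual and $x+\half{a+b}\in\epsilon_\rho+\Z$.

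By \cite{Art13} and the Langlands classification, irreducible representations of $G_n$ are written $\pi=\pi(\phi,\varepsilon)$, where $\varepsilon$ is a sign function on the tempered summands of good parity of $\phi$. Discarding the summands that are not of good parity gives $\phi_{gp}$ and the \emph{good parity part} $\pi_{gp}:=\pi(\phi_{gp},\varepsilon)$. Let $\Pi_{A,gp}$ be the set of Arthur representations of good parity of all the groups $G_m$. The next lemma is well known.

\begin{lemma}\label{lem Langlands}
For irreducible $\theta$, the induction $\theta\rtimes\pi(\phi,\varepsilon)$ has as a subquotient each $\pi(\phi+\phi_\theta+\phi_\theta^\vee,\varepsilon')$ with $\varepsilon'$ extending $\varepsilon$.
\end{lemma}

\begin{proof}
Measure standard modules and their Langlands quotients by the Euclidean norm of the Langlands exponent. The other constituents of a standard module have smaller norm (\cite[XI.2.13]{BW00}). So in the Grothendieck group, $\theta\otimes\pi(\phi,\varepsilon)$ equals its standard module $S$ plus a combination of standard modules of smaller norm. A standard module of a Levi subgroup induces to a sum of standard modules of the same norm. Hence the Langlands quotients of the terms of $\Ind\,S$ cannot cancel. They are the stated representations, by \cite[Proposition 2.4.3]{Art13} applied to the tempered part.
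\end{proof}

A representation of $G_n$ is \emph{weakly real} if every $\rho\nu^x$ in its supercuspidal support has $\rho$ selfdual. Fix a set $\CN$ containing one member of each pair $\{\rho,\rho^\vee\}$ with $\rho\not\cong\rho^\vee$. Let $\Pi_\CN$ be the set of irreducible representations of the groups $\GL_d(F)$, $d\geq0$, supported on $\{\rho\nu^x\mid\rho\in\CN,\ x\in\R\}$.

\begin{thm}\label{thm inputs}\
\begin{enumerate}
\item \textup{(\cite{Moe06,Moe09}; see also \cite{Ato22a}.)} Every Arthur representation of $G_n$ is an irreducible induction $u_1\times\dots\times u_l\rtimes\pi_0$, with $u_i$ Speh and $\pi_0\in\Pi_{A,gp}$. The members of $\Pi_\psi$ can be computed from $\psi$, and their $L$-parameters involve the same $\rho$'s as $\psi$.
\item \textup{(\cite[Theorem 1.2]{BS25}, \cite[Corollary 1.3]{Ato22b}.)} Let $v_1,\dots,v_l$ be essentially Speh and let $\pi_0$ be an Arthur representation. Then $v_1\times\dots\times v_l\rtimes\pi_0$ is irreducible if and only if all $v_i\rtimes\pi_0$, and all $v_i\times v_j$ and $v_i\times v_j^\vee$ with $i\neq j$, are irreducible. For $u$ Speh, the finitely many real $t$ at which $u\nu^t\rtimes\pi_0$ reduces can be computed.
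\item \textup{(\cite[Theorem 3.1]{AM25}.)} If $\pi\in\Pi_u(G_n)$, then $\pi_{gp}$ is an Arthur representation.
\item \textup{(\cite[\S\S3--4]{Tad09}.)} For $\theta\in\Pi_\CN$ and $\pi'$ irreducible and weakly real, $\theta\rtimes\pi'$ is irreducible, and it is unitary if and only if $\theta$ and $\pi'$ are. Every $\pi\in\Pi(G_n)$ has this form for a unique pair $(\theta,\pi')$. We write $\pi^{sd}:=\pi'$.
\end{enumerate}
\end{thm}

\section{The candidate set for the unitary dual}\label{sec candidate}

Let $M$ be a Levi subgroup of $G$ and let $\tau\in\Pi_A(M)$. Let $U$ be a connected component of the set of $\chi$ for which $I(\tau,\chi)$ is irreducible and Hermitian. We call $\{I(\tau,\chi)\mid\chi\in U\}$ a \emph{family}. Its \emph{limits} are the irreducible subquotients of the $I(\tau,\chi)$ with $\chi\in\overline{U}$. In these terms, \cite[Definition 5.1]{HJLLZ} reads as follows.

\begin{defn}\label{def candidate}
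Put $\PK{0}(G)=\Pi_A(G)$. For $k\geq1$, let $\PK{k}(G)$ be the union of the families having a member $\Ind_{P'}^G\tau'$ with $\tau'\in\PK{k-1}(M')$, for some parabolic subgroup $P'=M'N'$, possibly $G$ itself. Put $\PA(G)=\bigcup_k\PK{k}(G)$. Let $\PL(G)$ be the set of limits of the families that meet $\PA(G)$.
\end{defn}

\begin{lemma}\label{lem formal}\
\begin{enumerate}
\item $\PA(G)\subset\PL(G)\subset\Pi_u(G)$, and a family that meets $\PA(G)$ is contained in it.
\item If $\tau'\in\PA(M')$ and $\Ind_{P'}^G\tau'$ is irreducible, then $\Ind_{P'}^G\tau'\in\PA(G)$.
\item $\PK{k}(G\times G')=\PK{k}(G)\otimes\PK{k}(G')$, and these sets increase with $k$.
\item $\PA(\GL_d(F))=\Pi_u(\GL_d(F))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every member of $\PA(G)$ lies in a family; for an Arthur representation, take $M=G$. Taking $M'=G$ shows that the sets $\PK{k}$ increase, and that a family meeting $\PK{k}$ lies in $\PK{k+1}$. Unitarity follows from Proposition \ref{prop standard}(1) and (2), by induction on $k$. This gives (1). In (2), $\tau'$ lies in a family for $M'$, so by induction in stages the unitary representation $\Ind_{P'}^G\tau'$ lies in a family for $G$, and the definition applies. For (3), Levi subgroups, Arthur representations and families of a product are products of those of the factors. Finally, the $u\nu^x\times u\nu^{-x}$ with $0\leq x<\half1$ lie in one family, so (4) follows from (1)--(3) and Theorem \ref{thm GL}(1).
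\end{proof}

\section{An algorithm to determine $\PL(G_n)$}\label{sec algorithm}

\subsection{Uniqueness of the inducing data}

\begin{lemma}\label{lem unique}
Let $\pi=v_1\times\dots\times v_l\rtimes\pi_0$ be irreducible, with $v_i$ essentially Speh and $\pi_0$ of good parity. Suppose that $v_i$ has good parity exactly for $i\leq k$. Then $\pi_{gp}=v_1\times\dots\times v_k\rtimes\pi_0$, and $\pi$ determines $v_{k+1},\dots,v_l$ up to order and contragredients.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem Langlands} to one factor at a time. This gives the formula for $\pi_{gp}$, and shows that the rest of $\phi_\pi$ is $\sum_{i>k}(\phi_{v_i}+\phi_{v_i}^\vee)$. Fix $a$, and consider only those $i>k$ for which $v_i$ is a twist of some $u_\rho(a,b)$. Put $\Delta_i=\Delta(v_i)$. By \eqref{eq segment}, $\phi_\pi$ determines the multi-set of supercuspidal representations
\[
\mathfrak{m}=\sum_i(\Delta_i+\Delta_i^\vee).
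\]
By Theorem \ref{thm GL}(2), $\Delta_i$ is linked neither with $\Delta_j$ nor with $\Delta_j^\vee$ when $j\neq i$. We recover the pairs $\{\Delta_i,\Delta_i^\vee\}$ from $\mathfrak{m}$.

Choose $\rho\nu^d\in\mathfrak{m}$ with $d$ maximal. Among the $\Delta_i$ and $\Delta_i^\vee$, let $\Delta=\{\rho\nu^c,\dots,\rho\nu^d\}$ be a longest segment containing $\rho\nu^d$; we may assume that $\Delta=\Delta_i$. Then $\Delta$ is the longest segment $\Gamma$ ending at $\rho\nu^d$ with $\Gamma+\Gamma^\vee\leq\mathfrak{m}$. Indeed, otherwise $\rho\nu^{c-1}$ occurs in $\mathfrak{m}-\Delta-\Delta^\vee$, and hence in some $\Delta_j$ or $\Delta_j^\vee$ with $j\neq i$. By the choice of $\Delta$, that segment does not contain $\rho\nu^d$. So it is linked with $\Delta$, a contradiction. Thus $\mathfrak{m}$ determines $\Delta$. Subtract $\Delta+\Delta^\vee$ and repeat.
\end{proof}

\subsection{The algorithm}

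Let $u_1,\dots,u_l$ be selfdual Speh representations and let $\pi_0\in\Pi_{A,gp}$. By Theorem \ref{thm inputs}(2), the induction
\begin{equation}\label{eq induction}
u_1\nu^{x_1}\times\dots\times u_l\nu^{x_l}\rtimes\pi_0,\qquad x\in\R^l,
\end{equation}
is reducible exactly on finitely many hyperplanes. These are $x_i=t$, where $u_i\nu^t\rtimes\pi_0$ reduces, and $x_i\pm x_j=t$ with $i\neq j$, where $u_i\nu^t\times u_j$ reduces. Elsewhere it is Hermitian, since its Hermitian dual is obtained by changing $x$ to $-x$.

\begin{defn}\label{def cell}
A \emph{cell} is a tuple $c=(u_1,\dots,u_l;\pi_0;C)$, where $C$ is a connected component of the complement of these hyperplanes. Write $\pi_c(x)$ for \eqref{eq induction}. Then $\Pi(c):=\{\pi_c(x)\mid x\in C\}$ is a family, and we write $\Pi^{\lim}(c)$ for its set of limits. The \emph{rank} of $c$ is the rank of the group on which $\pi_c(x)$ lives.

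A point $y\in C$ gives a \emph{move} $c\to c'$ in each of the following cases.
\begin{enumerate}
\item[(M1)] $y_i=0$. Delete $u_i$.
\item[(M2)] $i\neq j$, $u_i=u_j$, $y_i=\pm y_j$ and $|y_i|<\half1$. Delete $u_i$ and $u_j$.
\item[(M3)] $u_i\nu^{y_i}$ has good parity and $\pi_0^+:=u_i\nu^{y_i}\rtimes\pi_0$ is an Arthur representation. Delete $u_i$ and replace $\pi_0$ by $\pi_0^+$.
\end{enumerate}
The component in $c'$ is the one containing the point $y'$ formed by the remaining coordinates of $y$.

The \emph{marked} cells form the smallest set with the following properties. It contains the cells with $l=0$. For a move \textup{(M1)} or \textup{(M2)}, $c$ is marked if $c'$ is. For a move \textup{(M3)}, $c$ is marked if and only if $c'$ is.
\end{defn}

The point $y'$ avoids the hyperplanes of $c'$ because $\pi_c(y)$ is irreducible. By convexity, $c'$ does not change as $y$ varies subject to the conditions of the move, with the indices fixed, and with the sign in (M2) or the value $y_i$ in (M3) fixed. The rules are symmetric under permutations of the factors and sign changes of the coordinates, hence so is the set of marked cells.

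\begin{algo}\label{algo main}
The input is an integer $N\geq0$ and a finite set $\Lambda$ of selfdual unitary supercuspidal representations.
\begin{enumerate}
\item[Step 1.] List the finitely many Arthur parameters of good parity of the groups $G_m$, $m\leq N$, that involve only $\rho$'s from $\Lambda$. Let $\Omega$ be the union of their packets.
\item[Step 2.] List the finitely many cells of rank at most $N$ with $\pi_0\in\Omega$ and $u_i=u_{\rho_i}(a_i,b_i)$, $\rho_i\in\Lambda$.
\item[Step 3.] Mark the cells with $l=0$. Apply the rules of Definition \ref{def cell} within the list until no new cell is marked.
\item[Step 4.] Output $\Pi(c)$ and $\Pi^{\lim}(c)$ for each marked cell $c$.
\end{enumerate}
\end{algo}

Steps 1 and 2 are effective by Theorems \ref{thm GL}(2) and \ref{thm inputs}(1),(2). The moves (M3) are found by comparing $\Omega$ with the enhanced parameter of $\pi_0^+$, which Lemma \ref{lem Langlands} provides. As in \cite{HJLLZ}, the limits are output as the constituents of explicit induced representations.

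The mark of a cell is derived only from targets of moves out of it and from sources of moves (M3) into it. Neither step raises the rank, and by Lemma \ref{lem Langlands} and Theorem \ref{thm inputs}(1), neither brings in a $\rho$ outside $\Lambda$. So Step 3 finds all the marked cells in the list. For the same reason, one may restrict the list to representations supported on one cuspidal line and one supercuspidal representation of a classical group, which is the setting of \cite[Algorithm 8.5]{HJLLZ}.

\begin{thm}\label{thm classical}
The set $\PA(G_n)$ (resp.\ $\PL(G_n)$) consists of the representations $\theta\rtimes\pi'$ of $G_n$ in which $\theta\in\Pi_\CN$ is unitary and $\pi'\in\Pi(c)$ (resp.\ $\pi'\in\Pi^{\lim}(c)$) for a marked cell $c$.
\end{thm}

The possible factors $\theta$ are listed in Theorem \ref{thm GL}(1), so this proves Theorem \ref{thm main}(1).

\subsection{Proof of Theorem \ref{thm classical}}

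Call a cell $c$ \emph{unitary} if one member of $\Pi(c)$ is unitary. Then all members are, by Proposition \ref{prop standard}(2).

\begin{lemma}\label{lem sound}
If $c$ is marked, then $\Pi(c)\subset\PA$. In particular, $c$ is unitary.
\end{lemma}

\begin{proof}
This holds when $l=0$, and we check that the rules preserve it. For (M1) and (M2), we have $\pi_c(y)=\theta\rtimes\pi_{c'}(y')$, where $\theta=u_i$ or $u_i\nu^{y_i}\times u_i\nu^{-y_i}$ is unitary. If $\Pi(c')\subset\PA$, then $\pi_c(y)\in\PA$ by Lemma \ref{lem formal}(2)--(4). For (M3), the families $\Pi(c)$ and $\Pi(c')$ have a common member. In all cases, Lemma \ref{lem formal}(1) passes from one member to the whole family.
\end{proof}

\begin{lemma}\label{lem change}\
\begin{enumerate}
\item Let $c$ be unitary and let $y\in C$. If $u_1\nu^{y_1},\dots,u_j\nu^{y_j}$ have good parity, then $u_1\nu^{y_1}\times\dots\times u_j\nu^{y_j}\rtimes\pi_0$ lies in $\Pi_{A,gp}$.
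\item If $c$ is marked and $\Pi(c)\cap\Pi(c')\neq\emptyset$, then $c'$ is marked.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $C$ is open, we may perturb $y_{j+1},\dots,y_l$ so that none of the corresponding factors has good parity. By Lemma \ref{lem unique}, the representation in (1) is then the good parity part of the unitary representation $\pi_c(y)$. Theorem \ref{thm inputs}(3) gives (1).

For (2), let $\pi=\pi_c(y)$ be a common member. Both cells are unitary by Lemma \ref{lem sound}. Order the factors so that $u_i\nu^{y_i}$ has good parity exactly for $i\leq k$. By (1), we can apply (M3) to $u_1,\dots,u_k$ in turn. We arrive at the cell
\[
(u_{k+1},\dots,u_l;\pi_{gp};C''),\qquad (y_{k+1},\dots,y_l)\in C'',
\]
which is marked if and only if $c$ is. By Lemma \ref{lem unique}, it depends only on $\pi$, up to permutations and sign changes. So the same procedure leads from $c'$ to this cell, up to these symmetries, and $c'$ is marked.
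\end{proof}

\begin{proof}[Proof of Theorem \ref{thm classical}]
Let $\theta\in\Pi_\CN$ be unitary and let $c$ be marked. The representations $\theta\rtimes\pi_c(x)$, $x\in C$, are irreducible by Theorem \ref{thm inputs}(4), and they lie in $\PA$ by Lemmas \ref{lem sound} and \ref{lem formal}. As $\theta$ is a product of essentially Speh representations, they lie in one family. Hence $\theta\rtimes\pi'\in\PL$ for all $\pi'\in\Pi^{\lim}(c)$.

For the converse, we first attach a cell to an arbitrary family $\{I(\tau,\chi)\mid\chi\in U\}$. Expand $\tau$ into Speh representations and a member of $\Pi_{A,gp}$, using Theorem \ref{thm inputs}(1). Replace factors by contragredients so that each non-selfdual $\rho$ lies in $\CN$. In the Grothendieck group we get
\begin{equation}\label{eq split}
I(\tau,\chi)=\theta(\chi)\rtimes\big(u_1\nu^{x_1(\chi)}\times\dots\times u_l\nu^{x_l(\chi)}\rtimes\pi_0\big),
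\end{equation}
where the constituents of $\theta(\chi)$ lie in $\Pi_\CN$, the $u_i$ are selfdual, and $x(\chi)$ is continuous in $\chi$. The connected set $x(U)$ avoids the reducibility hyperplanes. It therefore lies in the component $C$ of a single cell $c$, and $I(\tau,\chi)^{sd}\in\Pi(c)$ for all $\chi\in U$.

Call $\pi$ \emph{marked} if $\pi^{sd}$ lies in $\Pi(c')$ for some marked cell $c'$. We make two observations.
\begin{enumerate}
\item[(a)] If one member of a family is marked, then the attached cell is marked, and hence so is every member. This is Lemma \ref{lem change}(2).
\item[(b)] If $\pi$ is marked, $\theta$ is unitary, and $\theta\rtimes\pi$ is irreducible, then $\theta\rtimes\pi$ is marked. Indeed, factor $\theta$ as in Theorem \ref{thm GL}(1). Then $(\theta\rtimes\pi)^{sd}$ is obtained from $\pi^{sd}$ by adjoining the factors $u$ and $u\nu^x\times u\nu^{-x}$ with $u$ selfdual, and the moves (M1) and (M2) delete these again.
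\end{enumerate}

We claim that every member of $\PK{k}(G_n)$ is marked, for all $n$. For $k=0$, apply (b) to Theorem \ref{thm inputs}(1). For $k\geq1$, by Lemma \ref{lem formal}(1) and (3), the member lies in a family containing some $\theta\rtimes\pi$ with $\theta$ unitary and $\pi\in\PK{k-1}(G_m)$. The claim follows from the induction hypothesis, (b) and (a).

Now take a family that meets $\PA(G_n)$. Its cell $c$ is marked, by the claim and (a). For $\chi\in\overline{U}$ we have $x(\chi)\in\overline{C}$. By \eqref{eq split} and Theorem \ref{thm inputs}(4), each constituent of $I(\tau,\chi)$ is of the form $\theta\rtimes\pi'$ with $\theta\in\Pi_\CN$ and $\pi'\in\Pi^{\lim}(c)$, and $\pi'\in\Pi(c)$ if $\chi\in U$. This constituent is unitary by Lemma \ref{lem formal}(1), so $\theta$ is unitary.
\end{proof}

\subsection{The undirected version}

Step 3 of \cite[Algorithm 8.5]{HJLLZ} forms the equivalence relation generated by the moves, together with links to an auxiliary symbol $-1$. A cell is linked to $-1$ in three cases:
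\begin{enumerate}
\item[(i)] $C$ is unbounded;
\item[(ii)] some $y\in C$ satisfies the conditions of (M2), but with $|y_i|>\half1$;
\item[(iii)] for some $y\in C$, the representation $u_i\nu^{y_i}\rtimes\pi_0$ has good parity and is not an Arthur representation.
\end{enumerate}
A cell is \emph{retained} if it is equivalent to a cell with $l=0$.

\begin{prop}\label{prop undirected}
Marked cells are retained, and retained cells are unitary. Hence the output of the undirected algorithm contains the corresponding part of $\PL(G_n)$ and is contained in $\Pi_u(G_n)$. It equals that part if Conjecture \ref{conj main} holds for $G_n$, or if every move \textup{(M1)} or \textup{(M2)} out of a marked cell ends at a marked cell.
\end{prop}

\begin{proof}
The first assertion is clear. By Proposition \ref{prop standard}(1) and (3), the source of a move is unitary if and only if its target is. No unitary cell is linked to $-1$. In case (i) this is Proposition \ref{prop standard}(4), in case (ii) it follows from Proposition \ref{prop standard}(3) and Theorem \ref{thm GL}(1), and in case (iii) it is Lemma \ref{lem change}(1). So a chain starting at a cell with $l=0$ meets only unitary cells. The two inclusions follow from Theorem \ref{thm classical} and Proposition \ref{prop standard}(2). Under the last hypothesis, the marked cells form a union of equivalence classes, so the retained cells are marked.
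\end{proof}

The last hypothesis is the instance of \cite[Remark 5.3(1)]{HJLLZ} that we leave open. The obstacle is that a representation of good parity may factor in several ways, and Lemma \ref{lem unique} does not compare these factorizations.

\section{Verification of Conjecture \ref{conj main} for $G_2$}\label{sec G2}

In this section, $G_2$ is the exceptional group, and we follow the conventions of \cite{Mu97}. A character of the torus is a pair $\lambda=(\lambda_1,\lambda_2)$ of characters of $F^\times$, and $I(\lambda)$ is the principal series. Write $\lambda_i=\mu_i\nu^{s_i}$ with $\mu_i$ unitary and $s_i\in\R$, and put $\lambda_3=(\lambda_1\lambda_2)^{-1}$. The Weyl group acts by permuting $\lambda_1,\lambda_2,\lambda_3$ and by inverting all three. The composites of $\lambda$ with the positive coroots are
\begin{equation}\label{eq six}
\lambda_1,\quad\lambda_2,\quad\lambda_1\lambda_2,\quad\lambda_1\lambda_2^{-1},\quad\lambda_1^2\lambda_2,\quad\lambda_1\lambda_2^2.
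\end{equation}
Let $h(\lambda)$ be the largest $|t|$ such that $\nu^t$, $t\in\R$, occurs in \eqref{eq six}, and let $h(\lambda)=0$ if there is no such $t$.

Let $\alpha$ and $\beta$ be the short and long simple roots. For $\gamma\in\{\alpha,\beta\}$, let $I_\gamma(s,\sigma)$ be induced from the representation $\sigma\nu^s$ of the Levi subgroup $M_\gamma\cong\GL_2(F)$. Then
\begin{equation}\label{eq stages}
I_\alpha(s,\xi_1\times\xi_2)=I(\xi_1\nu^s,\xi_2\nu^s),\qquad
I_\beta(s,\xi_1\times\xi_2)=I(\xi_2\nu^s,\xi_1\xi_2^{-1}).
\end{equation}
The Langlands quotients are denoted by $J(\lambda)$ and $J_\gamma(s,\sigma)$. The twisted Steinberg representation in $\mu\nu^{1/2}\times\mu\nu^{-1/2}$ is denoted by $\delta(\mu)$.

\begin{thm}\label{thm Muic}\
\begin{enumerate}
\item \textup{(\cite{Key82}, \cite[Proposition 3.1]{Mu97}.)} Suppose that $\mu_1,\mu_2$ are not two distinct characters of order two. If $\nu^{\pm1}$ does not occur in \eqref{eq six}, then $I(\lambda)$ is irreducible.
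\item \textup{(\cite[Theorems 5.1, 5.2]{Mu97}.)} A non-tempered unitary subquotient of a principal series is $J(\nu^2,\nu)$, or is $J_\beta(1,\mu\times\mu^{-1})$ with $\mu$ of order three, or occurs in the first two columns of Table \ref{table rays} or Table \ref{table triangle}.
\item \textup{(\cite[Theorem 8.1]{Sha90}.)} If $\rho$ is unitary supercuspidal, $s>0$, and $J_\gamma(s,\rho)$ is unitary, then $I_\gamma(t,\rho)$ is irreducible and unitary for $0\leq t<s$.
\end{enumerate}
\end{thm}

In the tables, $\mu$ is a unitary character, $\eta$ has order two, $s>0$, and $s_1>s_2>0$. We have divided Mui\'c's range $s\leq\half1$ for $J_\alpha(s,\delta(1))$ and for $J_\alpha(s,1\times1)$ between the two tables. As pointed out in \cite[\S9]{HJLLZ}, the further segment $J(\nu,\eta\nu^{s_2})$, $0<s_2<1$, printed in \cite[Theorem 5.2]{Mu97} is a misprint; it is not unitary by \cite[Lemma 5.2]{Mu97}. The third column gives a character $\lambda$ such that $\pi$ is a subquotient of $I(\lambda)$. It comes from \eqref{eq stages}, followed by a Weyl group element in the second and third rows of Table \ref{table triangle}.

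\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
\pi&\text{range}&\lambda&h(\lambda)\\ \hline
J(\nu^{s_1},\nu^{s_2})&2s_1+s_2\leq1&(\nu^{s_1},\nu^{s_2})&2s_1+s_2\\
J(\nu^{s_1},\eta\nu^{s_2})&s_1+2s_2\leq1&(\nu^{s_1},\eta\nu^{s_2})&s_1+2s_2\\
J(\eta\nu^{s_1},\nu^{s_2})&2s_1+s_2\leq1&(\eta\nu^{s_1},\nu^{s_2})&2s_1+s_2\\
J(\eta\nu^{s_1},\eta\nu^{s_2})&s_1+s_2\leq1&(\eta\nu^{s_1},\eta\nu^{s_2})&s_1+s_2\\
J_\alpha(s,\delta(1))&s\leq1/6&(\nu^{s+1/2},\nu^{s-1/2})&1\\
J_\alpha(s,\delta(\eta))&s\leq1/2&(\eta\nu^{s+1/2},\eta\nu^{s-1/2})&1\\
J_\beta(s,\delta(\eta))&s\leq1/2&(\eta\nu^{s-1/2},\nu)&1\\
J_\alpha(s,1\times1)&s\leq1/3&(\nu^s,\nu^s)&3s\\
J_\alpha(s,1\times\eta)&s\leq1/3&(\nu^s,\eta\nu^s)&3s\\
J_\alpha(s,\mu\times\mu^{-1}),\ \mu\neq1&s\leq1/2&(\mu\nu^s,\mu^{-1}\nu^s)&2s\\
J_\beta(s,\mu\times\mu^{-1})&s\leq1/2&(\mu^{-1}\nu^s,\mu^2)&2s\\
J_\beta(s,1\times\eta)&s\leq1&(\eta\nu^s,\eta)&s
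\end{array}
\]
\caption{Representations reached along a ray}\label{table rays}
\end{table}

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l}
\pi&\text{range}&\lambda\\ \hline
J(\nu^{s_1},\nu^{s_2})&s_1+s_2\leq1\leq s_1+2s_2&(\nu^{s_1},\nu^{s_2})\\
J_\alpha(s,\delta(1))&1/6\leq s\leq1/2&(\nu^{2s},\nu^{1/2-s})\\
J_\beta(s,\delta(1))&s\leq1/2&(\nu^{1/2+s},\nu^{1/2-s})\\
J_\alpha(s,1\times1)&1/3\leq s\leq1/2&(\nu^s,\nu^s)\\
J_\beta(s,1\times1)&s=1&(\nu,1)
\end{array}
\]
\caption{Representations reached from the triangle}\label{table triangle}
\end{table}

Consider the open triangle
\[
D=\{(s_1,s_2)\in\R^2\mid s_1+s_2<1,\ \ s_1+2s_2>1,\ \ 2s_1+s_2>1\}.
\]

\begin{lemma}\label{lem regions}
All irreducible subquotients of $I(\lambda)$ lie in $\PL(G_2)$ in each of the following cases.
\begin{enumerate}
\item[(a)] $h(\lambda)\leq1$, $I(\lambda)$ has a unitary subquotient, and $\mu_1,\mu_2$ are not two distinct characters of order two.
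\item[(b)] $\mu_1=\mu_2=1$ and $(s_1,s_2)\in\overline{D}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), put $\lambda_t=(\mu_1\nu^{ts_1},\mu_2\nu^{ts_2})$. A unitary subquotient is its own Hermitian dual, so comparing supercuspidal supports gives a Weyl group element $w$ that fixes $(\mu_1,\mu_2)$ and negates $(s_1,s_2)$. For $0\leq t<1$ we have $h(\lambda_t)<1$, so $I(\lambda_t)$ is irreducible by Theorem \ref{thm Muic}(1). It is Hermitian, since its Hermitian dual is $I(\lambda_{-t})=I(w\lambda_t)$. These representations therefore lie in one family. At $t=0$ we induce a unitary character of the torus, which is an Arthur representation. So the family lies in $\PA(G_2)$, and the subquotients of $I(\lambda)$ are among its limits.

For (b), on $D$ we have $s_1,s_2>0$. Thus the first four exponents in \eqref{eq six} have absolute value less than $1$, and the last two exceed $1$. So $I(\nu^{s_1},\nu^{s_2})$ is irreducible on $D$, and it is Hermitian because the Weyl group contains $-1$. The point $(\frac25,\frac25)$ lies in $D$, and by \eqref{eq stages},
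\[
I(\nu^{2/5},\nu^{2/5})\cong I(\nu^{-2/5},\nu^{4/5})=I_\beta(0,\nu^{2/5}\times\nu^{-2/5}).
\]
This is induced from a unitary representation of $\GL_2(F)$. By Lemma \ref{lem formal}, the family containing $D$ lies in $\PA(G_2)$, and we pass to its limits.
\end{proof}

\begin{prop}\label{prop G2}
Under the local Arthur conjecture, $\PL(G_2)=\Pi_u(G_2)$.
\end{prop}

\begin{proof}
One inclusion is Lemma \ref{lem formal}(1). For the other, let $\pi\in\Pi_u(G_2)$. If $\pi$ is tempered, it is an Arthur representation. If $\pi=J_\gamma(s,\rho)$ with $\rho$ unitary supercuspidal, then by Theorem \ref{thm Muic}(3) it is a limit of the family through $I_\gamma(0,\rho)$, and $\rho\in\Pi_A(M_\gamma)$. Otherwise $\pi$ is a non-tempered subquotient of a principal series, and Theorem \ref{thm Muic}(2) applies.

In every row of Table \ref{table rays}, we have $h(\lambda)\leq1$, and $\mu_1,\mu_2$ are not distinct of order two. In every row of Table \ref{table triangle}, the exponent of $\lambda$ lies in $\overline{D}$. Lemma \ref{lem regions} therefore covers both tables.

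Each of the two remaining cases lies in $\Pi_{\phi_\psi}\subset\Pi_\psi$ for an Arthur parameter $\psi$. The representation $J(\nu^2,\nu)$ is the trivial one, and $\psi$ is given by the principal $\SL_2(\BC)$ in $\RG_2(\BC)$. For $J_\beta(1,\mu\times\mu^{-1})$ with $\mu$ of order three, we have $\lambda=(\mu^{-1}\nu,\mu^{-1})$ by \eqref{eq stages}. Take the cubic parameter of \cite{GGJ02},
\[
\psi(w,x,y)=\mu^{-1}(w)\,\mathrm{Sym}^2(y)\in\SL_3(\BC)\subset\RG_2(\BC).
\]
Then $\phi_\psi=\mathrm{diag}(\mu^{-1}\nu,\mu^{-1},\mu^{-1}\nu^{-1})=\mathrm{diag}(\lambda_1,\lambda_2,\lambda_3)$, which is the $L$-parameter of this Langlands quotient.
\end{proof}

\end{document}
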